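\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bu}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\Cois}{\mathrm{Cois}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\fib}{\mathrm{fib}}
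\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\LM}{\mathrm{LM}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Pol}{\mathbf{Pol}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\balg}{\mathbf{Alg}}
\newcommand{\bCAlg}{\mathbf{CAlg}}
\newcommand{\blmod}{\mathbf{LMod}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\pLie}{\mathbf{Lie}^{\pi}}
\newcommand{\tw}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Derived coisotropic structures over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

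\begin{abstract}
Over a field of characteristic zero, Melani and Safronov identified shifted coisotropic structures on a morphism of commutative dg algebras with Maurer--Cartan elements in a Lie algebra of relative polyvector fields. We prove this over every commutative ring, for morphisms of $\bE_\infty$-algebras, with partition Lie algebras in place of Lie algebras, and we show that algebras over the Lie operad do not suffice. We also prove the corresponding statement for lifts of an algebra over an arbitrary $\infty$-operad from commutative to Poisson algebras. As an application, Poisson additivity and its relative version hold over the integers.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Melani and Safronov \cite{MS1} described the space of shifted coisotropic structures on a morphism of commutative algebras in terms of relative polyvector fields. Their theorem requires a ground field of characteristic zero, and it concerns one kind of structure, an algebra acting on a module. In this paper we remove both restrictions:
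\begin{itemize}
\item The description holds over every commutative ring, provided that Lie algebras are understood as partition Lie algebras. For algebras over the Lie operad it fails in every positive characteristic.

\item It extends from module structures to algebras over any $\infty$-operad.
\end{itemize}
We then use these results to prove Poisson additivity over the integers.

\subsection*{Characteristic zero}

A $\bP_n$-algebra is a commutative algebra with a Poisson bracket of degree $1-n$. The colored operad $\bP_{[n+1,n]}$ of \cite{Sa1} describes a $\bP_{n+1}$-algebra $A$ with a morphism to the Poisson center of a $\bP_n$-algebra $B$. Such a structure has an underlying morphism of commutative algebras $f\colon A\to B$, and $\Cois(f,n)$ is the space of structures with a given $f$. Put
\begin{align*}
\Pol^q(A,n)&=\Hom_A(\Sym^q_A(\bL_A[n+1]),A),\\
\Pol^q(B/A,n-1)&=\Hom_B(\Sym^q_B(\bL_{B/A}[n]),B),\\
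\Pol^q(f,n)&=\fib\bigl(\Pol^q(A,n)\to\Pol^q(B/A,n-1)\bigr),
\end{align*}
where the last map comes from $\bL_{B/A}\to B\otimes_A\bL_A[1]$. For a field $k$ of characteristic zero, the main theorem of \cite{MS1} identifies $\Cois(f,n)$ with the space of morphisms of graded Lie algebras
\[k(2)[-1]\longrightarrow \Pol(f,n)[n+1].\]
Only the weights $q\geq 2$ contribute. The theorem extends Melani's description of shifted Poisson structures \cite{Me}, and it was carried over to derived Artin stacks in \cite{MS2}. Its proof relies on Harrison complexes, on Koszul resolutions being cofibrant and on polynomial forms on simplices, all of which need $\mathbb{Q}\subset k$.

\subsection*{Arbitrary rings}

Now let $k$ be any commutative ring and $\cM$ any presentably symmetric monoidal $k$-linear stable $\infty$-category. Commutative algebras are $\bE_\infty$-algebras and symmetric powers are homotopy orbits. The operad $\bP_{[n+1,n]}$ is defined over $\mathbb{Z}$, so the definitions above still make sense. Let $\pLie$ be the graded version of the $\infty$-category of partition Lie algebras of Brantner and Mathew \cite{BM}; see Section \ref{sect:partition}. Our first main result is the following (Theorem \ref{thm:cois}).

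\begin{theorem}
For every morphism $f\colon A\to B$ of commutative algebras in $\cM$ and every $n\in\mathbb{Z}$, the graded complex $\Pol^{\geq 2}(f,n)[n+1]$ is a graded partition Lie algebra, and
\[\Cois(f,n)\cong\Map_{\pLie}(k(2)[-1],\Pol^{\geq 2}(f,n)[n+1]).\]
\end{theorem}

The Lie structure is specified by a universal property rather than by formulas. In characteristic zero it is the one of \cite{MS1} (Remark \ref{rmk:charzero}). Proposition \ref{prop:counterexample} gives, for each prime $p$, an example over $\mathbb{F}_p$ in which no algebra structure over the Lie operad makes the formula true. We do not treat the variant for simplicial commutative rings and their algebraic cotangent complexes.

\subsection*{Arbitrary operads}

In \cite{CPTVV} a coisotropic structure is defined as a lift of the $A$-module $B$ to a module in $\bP_n$-algebras. This suggests a more general problem. Let $\cO$ be a small $\infty$-operad and $A$ an $\cO$-algebra in commutative algebras. Denote by $\Pois_{\cO}(A,n)$ the space of lifts of $A$ to an $\cO$-algebra in $\bP_{n+1}$-algebras. Special cases are diagrams of Poisson algebras, the affine coisotropic correspondences of \cite{HMS} and prefactorization algebras with Poisson values. In Definition \ref{def:polyvectors} we define complexes $\Pol^q_{\cO}(A,n)$ of multiplicative polyvectors from $\cO$ and the cotangent complexes of $A$. Our second main result is Theorem \ref{thm:operad}.

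\begin{theorem}
For every $\cO$, $A$ and $n$, the graded complex $\Pol^{\geq 2}_{\cO}(A,n)[n+1]$ is a graded partition Lie algebra, and
\[\Pois_{\cO}(A,n)\cong\Map_{\pLie}(k(2)[-1],\Pol^{\geq 2}_{\cO}(A,n)[n+1]).\]
\end{theorem}

\subsection*{Poisson additivity}

In characteristic zero, Rozenblyum and Safronov proved independently that $\bP_{n+1}$-algebras are associative algebras in $\bP_n$-algebras, and Safronov proved that the two definitions of coisotropic structures agree \cite[Theorems 2.22 and 3.7]{Sa2}. Applying the previous theorems to the universal $\bP_{[n+1,n]}$-algebra, we obtain the same comparisons over any $k$ (Theorem \ref{thm:additivity}).

\begin{theorem}
There are equivalences of $\infty$-categories, natural in $\cM$,
\[\balg_{\bP_{[n+1,n]}}(\cM)\cong\blmod(\balg_{\bP_n}(\cM)),\qquad \balg_{\bP_{n+1}}(\cM)\cong\balg(\balg_{\bP_n}(\cM)).\]
\end{theorem}

In \cite{Sa2} the second equivalence is moreover symmetric monoidal; we do not address this.

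\subsection*{Linearization}

Let us outline the method. We give the bracket weight one and let it take values in a graded ring $R$. The space of such structures is a functor of $R$ which preserves finite limits, and it is therefore a partition Lie algebra. The main work is to compute its tangent complex. This amounts to classifying Poisson algebras concentrated in two weights, $0$ and $w$. We show that such a structure is the same as a Lie structure on the cotangent complex, compatibly with tensor products. Since the monoidal structure on Lie algebras is Cartesian, the problem becomes linear.

Several ingredients come from elsewhere. Obstruction theory along the weight of a polyvector is used by Pridham \cite{Pr}. The reduction of Poisson additivity to Lie algebras and to free objects is Safronov's \cite{Sa2}. Section \ref{sect:partition} adapts ideas of \cite{BM}; see also \cite{BCN} for coherent ground rings. Among related results, Verstraete \cite{Ve} gives Maurer--Cartan models for mapping spaces of operads over fields of positive characteristic, and Farr \cite{Fa} describes Poisson centers by formal moduli problems in characteristic zero. We use neither.

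\section{Basic definitions}

\subsection{Categories}

Fix a commutative ring $k$ and an integer $n$. Constructions are derived unless we call them strict. Thus $\Sym^q(X)=(X^{\otimes q})_{hS_q}$, and $\bL_A$ is the cotangent complex of an $\bE_\infty$-algebra. We write $\Hom$ for the complex of morphisms, $\pi_i=\mathrm{H}^{-i}$, and $\Omega^\infty$ for the space underlying a complex. Let $\cG$ be the symmetric monoidal $\infty$-category of $\mathbb{N}$-graded complexes of $k$-modules. This grading is called the weight.

\begin{defn}
An \emph{ambient category} is a presentably symmetric monoidal $\infty$-category $\cM$ with a colimit-preserving symmetric monoidal functor $\cG\to\cM$. Morphisms of ambient categories are colimit-preserving symmetric monoidal functors under $\cG$. The \emph{twist} $X\tw{w}$ is the tensor product of $X\in\cM$ with the image of $k$ placed in weight $w$.
\end{defn}

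The categories of the introduction are ambient categories with $X\tw{w}=X$. Nontrivial twists are needed only in the proofs.

Let $\cM^{gr}$ be the $\infty$-category of $\mathbb{N}$-graded objects of $\cM$. We write $X_w$ for the components of $X\in\cM^{gr}$, and $E(w)$ for $E\in\cM$ placed in weight $w$. We make $\cM^{gr}$ an ambient category diagonally, so that $E(v)\tw{w}=(E\tw{w})(v+w)$. Its localization $\cM^{\leq w}$ is obtained by discarding the weights above $w$.

We will use the Barr--Beck theorem in the following form \cite[Corollary 4.7.3.16]{Lu}.

\begin{lm}\label{lm:BB}
Suppose two $\infty$-categories with sifted colimits have forgetful functors to a third which are conservative, preserve sifted colimits and have left adjoints. A functor between them which commutes with the forgetful functors and preserves free objects is an equivalence.
\end{lm}

\subsection{Operads}

A \emph{graded operad} will mean a colored dg operad $\cP$ with an $\mathbb{N}$-grading by weight, whose complexes of operations are bounded complexes of finite free $k$-modules. We denote its weight zero suboperad by $\cP^0$. The unital Poisson operad $\bP_n$ is graded by the number of brackets, and $\bP_n^0=\Comm$. The bracket generates a suboperad $\Lie_n$, and $\bP_n=\Comm\circ\Lie_n$. A $\Lie_n$-structure on $\h$ is a Lie structure on $\h[n-1]$.

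Let $\cU_{\cP}$ be the derived $\infty$-category of graded right $\cP$-modules. It is the ambient category freely generated by a $\cP$-algebra: an algebra $Y$ in $\cM$ is the same as the morphism $-\circ_{\cP}Y\colon\cU_{\cP}\to\cM$ (see \cite{Fr2, Ze}). For the universal algebra $Y$, the complex $\Hom(Y^{\otimes m}\tw{w},Y)$ is the weight $w$ part of $\cP(m)$, and similarly with several colors. Any strict construction on the universal algebra thus gives a functor on algebras which is natural in $\cM$. In particular, the strict tensor product of Poisson algebras makes $\balg_{\bP_n}(\cM)\to\bCAlg(\cM)$ a symmetric monoidal functor, naturally in $\cM$; see \cite{He} for general Hopf operads.

Let $\bT(\cM)$ be one of $\balg_{\cP}(\cM)$, $\balg_{\cO}(\balg_{\bP_n}(\cM))$ and $\balg_{\cO}(\bCAlg(\cM))$, where $\cO$ is a small $\infty$-operad. We use the following standard properties.
\begin{itemize}
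\item[(A1)] $\bT(\cM)$ is presentable. Passing to underlying objects is conservative and preserves limits and sifted colimits. The functor $\bT$ preserves limits of ambient categories.

\item[(A2)] A morphism $\cM\to\cM'$ and its right adjoint induce an adjunction on algebras, computed on underlying objects. Hence the morphism preserves free algebras. If one of the two adjoints is fully faithful, it identifies algebras in its source with those algebras in its target whose underlying objects lie in its image.
\end{itemize}

The commutative and Lie operads are Koszul over $\mathbb{Z}$ \cite{Fr1}. In particular, $L_\infty\to\Lie$ is a quasi-isomorphism. Filtering the Koszul resolutions of the trivial right modules gives the following.
\begin{itemize}
\item[(K1)] The indecomposables of a non-unital commutative algebra $I$ have a natural exhaustive increasing filtration with graded pieces $(E_m\otimes I^{\otimes m})_{hS_m}[m-1]$ for $m\geq 1$. Here $E_m$ is a finite free $k$-module and $E_1=k$.

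\item[(K2)] The abelianization $\h^{\ab}$ of a $\Lie_n$-algebra has such a filtration with graded pieces $\Sym^q(\h[n])[-n]\tw{q-1}$ for $q\geq 1$. The object $\bu\oplus\h^{\ab}[n]$ is the Chevalley--Eilenberg complex $\CE(\h)$.
\end{itemize}

Let $\cU$ be the ambient category freely generated by two objects $V$ and $W$. It consists of two-colored symmetric sequences in $\cG$. For a sequence concentrated in positive arities, the symmetric groups act freely on its tensor powers. So strict symmetric powers and free algebras on such sequences, with finite free components, agree with the derived ones. By induction on arity, the functors in (K1) and (K2) detect equivalences between algebras in $\cU$ of positive arity. In strict computations in $\cU$ we omit twists from the notation.

\subsection{Partition Lie algebras}\label{sect:partition}

Let $\mathrm{LSym}^j$ be the derived functor of the ordinary symmetric power of free modules, extended to all complexes; see \cite[Section 3]{BM} and \cite[Section 4]{Ra}. It preserves sifted colimits and perfect complexes, and it is polynomial, i.e.\ $d$-excisive for some $d$. These properties pass to tensor products and composites.

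Algebras over the monad $\bS=\bigoplus_{j\geq 1}\mathrm{LSym}^j$ on positively graded complexes are the positive parts $R_+$ of graded derived rings $R$ with $R_0=k$. The functor sending $R$ to its underlying commutative algebra in $\cG$ preserves limits. The trivial extension functor $E\mapsto k\oplus E$ has the left adjoint $\cot(R)=|\bS^{\circ\bullet}(R_+)|$.

Let $\Art$ be the smallest full subcategory of these rings which is closed under finite limits and contains $k\oplus E(w)$ for all perfect complexes $E$ and all $w\geq 1$. Let
\[\pLie=\mathrm{Ind}(\Art^{op})\]
be the $\infty$-category of functors from $\Art$ to spaces which preserve finite limits. The tangent complex of $X\in\pLie$ is the positively graded complex $TX$ defined by
\[\Omega^\infty(T_wX\otimes E)=X(k\oplus E(w))\qquad\text{for perfect $E$.}\]
Duals of graded complexes are taken weight by weight.

\begin{prop}
The functor $T$ is monadic. Its monad preserves sifted colimits and sends a perfect graded complex $E$ to $\cot(k\oplus E^\vee)^\vee$.
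\end{prop}
\begin{proof}
The functor $T$ preserves limits and filtered colimits, which are computed pointwise, and it is conservative by the definition of $\Art$. If $h_R$ is corepresented by $R$, then $Th_R=\cot(R)^\vee$. The left adjoint of $T$ sends a perfect $E$ to $h_{k\oplus E^\vee}$. It remains to show that $T_w$ preserves sifted colimits.

Filter $\cot(R)$ by skeleta. The graded pieces are $N_s(R_+)[s]$, where $N_s(E)$ is the total cofiber of the cube of degeneracies $(\id\to\bS)^{\circ s}(E)$. They depend only on the graded complex $R_+$. The functor $E\mapsto N_s(E)_w$ is polynomial and preserves sifted colimits and perfect objects. If $E$ is a finite free graded module, $N_s(E)$ has a basis of trees with $s$ levels, each containing a branching, whose leaves are labeled by basis vectors. Such a tree has more than $s$ leaves, so $N_s(E)_w=0$ for $s\geq w$. This vanishing extends to connective $E$ by sifted colimits, and then to perfect $E$ by excision.

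The functor $h_R\mapsto R_+^\vee$ preserves finite colimits, so it extends to a colimit-preserving functor $U$ on $\pLie$. We have shown that $T_w$ has a finite filtration with pieces $G_s\circ U$, where $G_s$ is the Ind-extension of $E\mapsto N_s(E^\vee)_w^\vee[-s]$. The functor $G_s$ is polynomial and preserves filtered colimits. Its finitely many Goodwillie layers are homotopy orbits of diagonals of functors preserving colimits in each variable \cite[Section 6.1.4]{Lu}. Hence $G_s$ preserves sifted colimits, and so does $T_w$.
\end{proof}

This is the graded form of the partition Lie monad $\Lie^\pi_{k,\Delta}$ of \cite{BM}. We index it as in \cite{MS1}, where Lie brackets have degree $0$ and weight $-1$.

\begin{defn}
A \emph{graded partition Lie algebra} is an object $X\in\pLie$. Its underlying graded complex $\g=(\g^q)_{q\geq 2}$ is $\g^{w+1}=T_wX[-1]$.
\end{defn}

Put $R^{(w)}=k[\hbar]/\hbar^{w+1}$, with $\hbar$ of weight one.

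\begin{lm}\label{lm:tower}
Up to equivalence there is a unique graded partition Lie algebra with underlying graded complex $k(2)[-1]$. For $X\in\pLie$ we have
\[\Map_{\pLie}(k(2)[-1],X)\cong\lim_w X(R^{(w)}),\]
and there are natural fiber sequences $X(R^{(w)})\to X(R^{(w-1)})\to\Omega^\infty(T_wX[1])$.
\end{lm}
\begin{proof}
The square-zero extension $R^{(w)}\to R^{(w-1)}$ is a pullback of $k\to k\oplus k(w)[1]$. This shows that $R^{(w)}\in\Art$ and gives the fiber sequences. The displayed limit is corepresented by $Z=\mathrm{colim}_w\, h_{R^{(w)}}$. In weights at most $w$, the complex $\cot(R^{(w)})$ agrees with $\cot(k[\hbar])=k(1)$. So $TZ=k(1)$, as required. If also $TX=k(1)$, then $\Map(Z,X)\cong\Omega^\infty T_1X$, and a generator gives an equivalence $Z\to X$.
\end{proof}

\section{Relative Poisson algebras}

In this section we relate the operad $\bP_{[n+1,n]}$ over $k$ to morphisms of Lie algebras.

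\subsection{Free algebras}

A strict \emph{$\Lie_{[n+1,n]}$-algebra} consists of a $\Lie_{n+1}$-algebra $\g$, a $\Lie_n$-algebra $\h$ and maps
\[f_j\colon\g\otimes\Sym^j(\h[n])\longrightarrow\h,\qquad j\geq 0,\]
which form a morphism of dg Lie algebras $\g[n]\to\Hom(\CE(\h),\h[n])$. The bracket and the differential on the target are those of the associated coderivations of $\CE(\h)$, for the shuffle coproduct. A strict \emph{$\bP_{[n+1,n]}$-algebra} is such a pair $(A,B)$ in which $A$ and $B$ are Poisson algebras, each $f_j(a;-)$ is a multiderivation, and $a\mapsto(f_j(a;-))_j$ is unital and multiplicative for the shuffle product. This spells out a morphism from $A$ to the Poisson center of $B$; see \cite[Section 1]{Sa1} and \cite[Section 3.4]{MS1}. All relations have integer coefficients.

We give brackets weight one and $f_j$ weight $j$. The weight zero suboperads describe the map $f_0$, as a morphism of complexes in the first case and of commutative algebras in the second.

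\begin{lm}\label{lm:free}
Let $(\g,\h)$ be the strict free $\Lie_{[n+1,n]}$-algebra on the generators $(V,W)$ of $\cU$. Then $\g=\Lie_{n+1}(V)$ and, ignoring differentials,
\[\h=\Lie_n\bigl(W\oplus(V\otimes\CE(\h))\bigr).\]
The strict free $\bP_{[n+1,n]}$-algebra on $(V,W)$ is $(\Sym(\g),\Sym(\h))$.
\end{lm}
\begin{proof}
We may ignore differentials. The algebra of the first color is free on $V$, so an action of it is given by arbitrary operations $f_j(v;-)$ for $v\in V$. Thus $\h$ is initial among $\Lie_n$-algebras with maps $W\to\h$ and $V\otimes\CE(\h)\to\h$. The displayed formula, read as a recursion on arity, constructs this initial object.

In the Poisson case the operations $f_j(v;-)$ are arbitrary multiderivations. They and the bracket extend uniquely from $\h$ to $\Sym(\h)$ by the Leibniz rule. A morphism of commutative algebras out of $\Sym(\h)$ respects these operations exactly when its restriction to $\h$ does. So $\Sym(\h)$ is initial.
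\end{proof}

In particular, the complexes of operations are finite and free, so both operads are graded operads in our sense.

\subsection{Actions of Lie algebras}

Equip $\balg_{\Lie_n}(\cM)$ with its Cartesian monoidal structure. The next lemma is well known; compare \cite[Chapter 6]{GR}.

\begin{lm}\label{lm:lieadditivity}
There is a natural equivalence
\[\blmod(\balg_{\Lie_n}(\cM))\cong\Arr(\balg_{\Lie_n}(\cM)).\]
It sends an action of $\g$ on $\h$ to a morphism with underlying map $\cofib(\g\to\h)\to\g[1]$, whose fiber is the $\Lie_n$-algebra $\h$.
\end{lm}
\begin{proof}
An action is encoded by a morphism of simplicial objects $\g^{\times\bullet}\times\h\to\g^{\times\bullet}$ \cite[Section 4.2.2]{Lu}, and we take its realization. The right adjoint sends $\fu\to\fv$ to the \v{C}ech nerves of $\fu\times_{\fv}0\to\fu$ and $0\to\fv$. Both functors are computed in $\cM$, where they are mutually inverse by stability.
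\end{proof}

For the following comparison in characteristic zero, see \cite[Section 3]{Sa2}. The functor is the semidirect product of \cite{La}, also used in \cite[Section 3.5]{MS1}.

\begin{prop}\label{prop:semidirect}
There is a natural equivalence
\[\balg_{\Lie_{[n+1,n]}}(\cM)\cong\Arr(\balg_{\Lie_n}(\cM)).\]
It sends $(\g,\h)$ to a morphism $\cofib(f_0)\to\g[1]$ whose fiber is the $\Lie_n$-algebra $\h$.
\end{prop}
\begin{proof}
For a strict algebra, $\g[n]$ acts on $\CE(\h)$ by coderivations. The complex of Lie algebra chains of $\g[n]$ with coefficients in $\CE(\h)$ is $\Sym(\g[n+1]\oplus\h[n])$ with a square-zero coderivation. This is a homotopy $\Lie_n$-structure on the cone $\fu$ of $f_0$, for which $\h\to\fu\to\g[1]$ are strict morphisms. Applying this to the universal algebra defines the functor.

We use Lemma \ref{lm:BB}, with the forgetful functor $(\fu\to\fv)\mapsto(\fv[-1],\fib(\fu\to\fv))$ on the target. Its free object on $(V,W)$ is the zero morphism $\Lie_n(W)\to\Lie_n(V[1])$. By naturality we may work in $\cU$. So let $(\g,\h)$ be as in Lemma \ref{lm:free}. We must show that $\Lie_n(W)\to\fu$ is a quasi-isomorphism, or equivalently that $\bu\oplus W[n]\to\CE(\fu)$ is one.

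Since $\h$ is free if one ignores the differential, the projection to its strict abelianization gives a quasi-isomorphism
\[\epsilon\colon\CE(\h)\longrightarrow\bu\oplus W[n]\oplus(V[n]\otimes\CE(\h)).\]
This follows from Koszulness on filtering by the number of generators, a filtration which is finite in each arity. Modulo brackets we have $\mathrm{d}f(v;c)=\pm f(v;\mathrm{d}c)$, so the last summand carries the differential of $\CE(\h)$. Let $\rho\colon V[n]\otimes\CE(\h)\to\CE(\h)$ be the action map. Then $\epsilon\rho$ is the inclusion of the last summand. Hence $\bu\oplus W[n]\to\mathrm{cone}(\rho)$ is a quasi-isomorphism.

Finally, the inclusion $\mathrm{cone}(\rho)\subset\CE(\fu)$ is a quasi-isomorphism. Indeed, filtering by the arity of the factor $\CE(\h)$ reduces this to trivial coefficients, and the homology of the free Lie algebra $\g[n]$ is $\bu\oplus V[n+1]$.
\end{proof}

\begin{cor}\label{cor:homology}
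The complex of operations $A^{\otimes m}\otimes B^{\otimes l}\to B$ in $\bP_{[n+1,n]}$ is quasi-isomorphic to $\bP_{n+1}(m)\otimes\bP_n(l)$, compatibly with weights.
\end{cor}
\begin{proof}
The proof above shows that $\g\oplus\Lie_n(W)\to\h$ is a quasi-isomorphism. Apply $\Sym$ and Lemma \ref{lm:free}.
\end{proof}

\subsection{From Poisson algebras to Lie algebras}

Let $(\cP,\cL)$ be $(\bP_n,\Lie_n)$ or $(\bP_{[n+1,n]},\Lie_{[n+1,n]})$. Giving an $\cL$-algebra the zero multiplication and adjoining a unit in each color defines a limit-preserving accessible functor $\h\mapsto\bu\oplus\h$ to augmented $\cP$-algebras. Denote its left adjoint by
\[Q\colon\balg_{\cP}(\cM)_{/\bu}\longrightarrow\balg_{\cL}(\cM).\]

\begin{lm}\label{lm:Q}
The functor $Q$ commutes with morphisms of ambient categories. It lifts the functor of commutative indecomposables $Y\mapsto\bL_Y\otimes_Y\bu$, applied in each color. For $\cP=\bP_n$ it is symmetric monoidal, compatibly with the previous two statements.
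\end{lm}
\begin{proof}
The comparison maps in the first two statements are obtained by adjunction. All functors involved preserve sifted colimits, so it suffices to test the maps on free algebras $\cP(E)$ with the standard augmentation. There $Q(\cP(E))=\cL(E)$, and $\cP(E)=\Sym(\cL(E))$ in each color by Lemma \ref{lm:free}.

The unit of $\balg_{\bP_n}(\cM)_{/\bu}$ is final. By the dual of \cite[Proposition 2.4.3.9]{Lu}, functors from it to a Cartesian monoidal $\infty$-category, and transformations between such functors, are oplax symmetric monoidal in a unique way. The structure maps of $Q$ are equivalences, because indecomposables take tensor products to direct sums. Uniqueness gives the compatibilities.
\end{proof}

\section{Algebras in two weights}

Throughout this section we fix $w\geq 1$. Let $\balg^{(w)}_{\cP}(\cM)\subset\balg_{\cP}(\cM^{\leq w})$ be the full subcategory of algebras concentrated in weights $0$ and $w$. For $\cP=\bP_n$ it is closed under tensor products. We describe these categories in linear terms.

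\subsection{Adding one weight}

Let $\cP$ be $\bP_n$, $\Lie_n$ or one of their relative versions. An object of $\balg^{(w)}_{\cP^0}(\cM)$ is a pair $(A,N)$ of a $\cP^0$-algebra and a module over it. For the Poisson operads these are a commutative algebra and a module, in $\cM$ or in $\Arr(\cM)$. For the Lie operads they are two objects of $\cM$ or of $\Arr(\cM)$.

The truncation $\tau\colon\balg_{\cP}(\cM^{\leq w})\to\balg_{\cP}(\cM^{\leq w-1})$ preserves limits and has a fully faithful right adjoint, extension by zero. So it has a fully faithful left adjoint $\lambda$. It is also a Cartesian fibration, whose Cartesian morphisms are those which are equivalences in weight $w$. For $X$ in the target of $\tau$, consider the $X_0$-module
\[K_{\cP}(X)=(\lambda X)_w.\]
Positive twists vanish in $\cM^{\leq 0}$. Hence, by (A2), a $\cP$-algebra concentrated in weight zero is the same as a $\cP^0$-algebra $A$, and $K_{\cP}(A)$ is defined.

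\begin{lm}\label{lm:triples}
The counit $\lambda\tau Y\to Y$ identifies $\balg^{(w)}_{\cP}(\cM)$ with the $\infty$-category of triples $(A,N,\phi)$, where $A$ is a $\cP^0$-algebra and $\phi\colon K_{\cP}(A)\to N$ is a morphism of $A$-modules.
\end{lm}
\begin{proof}
The functor is a morphism of Cartesian fibrations over $\cP^0$-algebras, so it suffices to compare fibers. We show for every $X\in\balg_{\cP}(\cM^{\leq w-1})$ that $Y\mapsto Y_w$ is an equivalence from $\tau^{-1}(X)$ to the $\infty$-category of $X_0$-modules under $K_{\cP}(X)$.

Apply Lemma \ref{lm:BB} to the functors which remember only the objects of weight $w$. The comparison map for the free objects on $E$ is
\[K_{\cP}(X)\oplus\mathrm{Free}_{X_0}(E)\longrightarrow\bigl(\lambda X\amalg\cP(E(w))\bigr)_w,\]
where $\mathrm{Free}_{X_0}$ denotes the free module. Both sides preserve sifted colimits in $X$, so we may assume that $X=\cP(E')$ is free. The target is then the weight $w$ part of $\cP(E'\oplus E(w))$. The terms not involving $E$ form $K_{\cP}(X)$. In the remaining terms $E$ occurs once, while the operation and all other inputs have weight zero. These terms form $\mathrm{Free}_{X_0}(E)$.
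\end{proof}

For an object $L$ of an ambient category put
\[F_w(L)=\Sym^{w+1}(L[n])[-n-1]\tw{w}.\]

\begin{lm}\label{lm:KLie}
We have $K_{\Lie_n}(L)\cong F_w(L)$, naturally in $L$ and $\cM$.
\end{lm}
\begin{proof}
Let $\h\in\balg^{(w)}_{\Lie_n}(\cM)$ have underlying pair $(L,N)$. Only the pieces $q=1$ and $q=w+1$ in (K2) contribute to weight $w$. This gives a natural cofiber sequence
\[F_w(L)\longrightarrow N\longrightarrow(\h^{\ab})_w.\]
The trivial Lie algebra functor commutes with truncation. Passing to left adjoints, we see that $(\lambda L)^{\ab}$ vanishes in weight $w$. So the first map is an equivalence for $\h=\lambda L$.
\end{proof}

\subsection{Linearization}

Let $(\cP,\cL)$ be as in Lemma \ref{lm:Q}. Let $C$ be a commutative algebra in $\cM$, regarded as a $\cP$-algebra of weight zero equal to $C$ in each color. If $Y\in\balg_{\cP}(\cM^{\leq w})$, a morphism $Y\to C$ is the same as a morphism of $\cP^0$-algebras $Y_0\to C$. It makes $C\otimes Y$ an augmented algebra in $C$-modules, and we set
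\[Q_C(Y)=Q(C\otimes Y)\in\balg_{\cL}(\Mod_C^{\leq w}).\]
Suppose $Y$ is concentrated in weights $0$ and $w$, with underlying pair $(A,N)$. As a commutative algebra in $\cM^{\leq w}$ it is $\Sym_A(N(w))$. Hence $Q_C(Y)$ has underlying pair $(\bL_A\otimes_AC,N\otimes_AC)$, computed in each color.

\begin{lm}\label{lm:linearization}
There is a natural equivalence $K_{\cP}(A)\otimes_AC\cong K_{\cL}(\bL_A\otimes_AC)$, under which $Q_C$ sends $(A,N,\phi)$ to $(\bL_A\otimes_AC,N\otimes_AC,\phi\otimes_AC)$.
\end{lm}
\begin{proof}
The functor $Q_C$ on algebras over $C$ is left adjoint to $\h\mapsto C\oplus\h$. Both functors commute with $\tau$. Therefore $Q_C$ also commutes with $\lambda$, and it carries $\lambda\tau Y\to Y$ to the counit of $Q_C(Y)$. Now take components of weight $w$.
\end{proof}

\subsection{Algebras over an $\infty$-operad}\label{sect:operadlayer}

For an $\infty$-category $J$, let $J^{\amalg}$ be the coCartesian $\infty$-operad, in which an operation $(x_1,\dots,x_r)\to j$ is a family of arrows $x_i\to j$. By \cite[Theorem 2.4.3.18]{Lu}, a functor $G$ from $J$ to symmetric monoidal $\infty$-categories is the same as a coCartesian fibration of $\infty$-operads $\int G\to J^{\amalg}$. Given a morphism $\cO\to J^{\amalg}$, put $\cO_{/j}=\cO\times_{J^{\amalg}}(J_{/j})^{\amalg}$.

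\begin{lm}\label{lm:grothendieck}
Morphisms $\cO\to\int G$ over $J^{\amalg}$ are naturally the same as families of morphisms of $\infty$-operads $\cO_{/j}\to G(j)$, natural in $j\in J$.
\end{lm}
\begin{proof}
By \cite[Proposition 2.2.4.9]{Lu}, the free coCartesian fibration of $\infty$-operads on $\cO$ is its $J^{\amalg}$-monoidal envelope. An object of the envelope is an object $x\in\cO^{\otimes}$ with an active arrow out of its image in $J^{\amalg}$. The corresponding functor on $J$ is obtained by restricting the target of this arrow to the tuples $(j,\dots,j)$. Such an arrow amounts to a lift of $x$ to $\cO_{/j}^{\otimes}$ and an active map of pointed finite sets. So this functor sends $j$ to the symmetric monoidal envelope of $\cO_{/j}$, and the claim follows from the universal property of the latter.
\end{proof}

Let $A$ be an $\cO$-algebra in $\bCAlg(\cM)$, where $\cO$ is small. Choose a factorization $\cO\to J^{\amalg}\to\bCAlg(\cM)^{\amalg}$ through a functor $j\mapsto A_j$ on a small $\infty$-category $J$. For instance, $J$ can be the full subcategory spanned by the values of $A$. Let $\cD$ be the stable $\infty$-category of families of functors $\cO_{/j}^{\otimes}\to\Mod_{A_j}$, natural in $j$ with respect to base change.

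The $\infty$-operad $\int\Mod$ associated with $C\mapsto(\Mod_C,\oplus)$ is coCartesian. So a module $N$ over the diagram $(A_j)$ defines a morphism $\cO\to J^{\amalg}\to\int\Mod$. By \cite[Proposition 2.4.1.7]{Lu}, an algebra in a Cartesian monoidal $\infty$-category is a functor on the category of operators which takes tuples to products. Lemma \ref{lm:grothendieck} thus produces an object $N^{\oplus}\in\cD$ with
\[N^{\oplus}(x_1\to j,\dots,x_r\to j)=\bigoplus_{i=1}^r N_{x_i}\otimes_{A_{x_i}}A_j.\]
Inert morphisms act by projections, and active ones by sums of the structure maps of $N$. We apply $\Sym^q$ and $F_w$ to objects of $\cD$ pointwise.

\begin{prop}\label{prop:operadlayer}
Let $E$ be a complex. The space of lifts of $(A,A\otimes E)$ to an $\cO$-algebra in $\balg^{(w)}_{\bP_n}(\cM)$ is $\Map_{\cD}(F_w(\bL_A^{\oplus}),A^{\oplus}\otimes E)$, naturally in $E$.
\end{prop}
\begin{proof}
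Put $G(C)=\balg^{(w)}_{\Lie_n}(\Mod_C)$, with the Cartesian monoidal structure. By Lemmas \ref{lm:triples} and \ref{lm:KLie}, it consists of triples $(L,N,F_w(L)\to N)$. By Lemma \ref{lm:Q}, the functors $Q_C$ are symmetric monoidal, naturally in $C$. Lemma \ref{lm:grothendieck}, applied to $\bCAlg(\cM)$ in a larger universe, assembles them into a square of $\infty$-operads
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\balg^{(w)}_{\bP_n}(\cM)\ar[r]\ar[d] & \int G\ar[d]\\
\balg^{(w)}_{\Comm}(\cM)\ar[r] & \int(\Mod\times\Mod).
}}
\end{equation}
The bottom arrow is $(C,N)\mapsto(C,\bL_C,N)$. It is symmetric monoidal, and so is the top arrow, since the vertical arrows are symmetric monoidal and conservative. By Lemmas \ref{lm:triples} and \ref{lm:linearization}, the upper left corner consists of triples $(C,N,F_w(\bL_C)\to N)$, and the top arrow retains the last map. So \eqref{eq:square} is Cartesian on underlying $\infty$-categories, and hence as a square of symmetric monoidal $\infty$-categories.

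By Lemma \ref{lm:grothendieck} for $J$, the lifts in question are therefore the natural families of functors $\cO_{/j}^{\otimes}\to G(A_j)$ lying over $(\bL_A^{\oplus},A^{\oplus}\otimes E)$. Such functors automatically take tuples to products, because this is detected on underlying pairs. The description of $G$ by triples finishes the proof.
\end{proof}

\subsection{Morphisms}

Let $\LM$ be the operad of an associative algebra with a left module. A morphism $f\colon A\to B$ of commutative algebras is an $\LM$-algebra in $\bCAlg(\cM)$, through the morphism $\LM\to J^{\amalg}$ with $J=\{0\to 1\}$. Put
\[H_w(f)=\fib\Bigl(\Hom_A(F_w(\bL_A[1]),A[1])\longrightarrow\Hom_B(F_w(\bL_{B/A}),B[1])\Bigr).\]

\begin{prop}\label{prop:relativelayer}
Let $E$ be a perfect complex. The spaces of lifts of $(f,f\otimes E)$ to $\balg^{(w)}_{\bP_{[n+1,n]}}(\cM)$ and to $\blmod(\balg^{(w)}_{\bP_n}(\cM))$ are both equivalent to $\Omega^\infty(H_w(f)\otimes E)$, naturally in $E$.

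In both cases, passing to the $\bP_n$-algebra of the second color induces the same map $H_w(f)\to\Hom_B(F_w(\bL_B),B)$. Its composite with $\Hom_B(F_w(\bL_{B/A}),B)\to H_w(f)$ is restriction along $\bL_B\to\bL_{B/A}$.
\end{prop}
\begin{proof}
We identify both spaces with the space of the following data:
\begin{enumerate}
\item a $\Lie_n$-algebra $\fv$ over $A$ with underlying pair $(\bL_A[1],A\otimes E[1])$;
\item a morphism $\fu\to B\otimes_A\fv$ of $\Lie_n$-algebras over $B$ which lifts
\[(\bL_{B/A},0)\longrightarrow(B\otimes_A\bL_A[1],B\otimes E[1]).\]
\end{enumerate}

The operad $\LM_{/0}$ is the associative operad, and $\LM_{/1}=\LM$. By \eqref{eq:square} and Lemma \ref{lm:grothendieck}, a lift to $\blmod$ is an associative algebra in $G(A)$ lying over $(\bL_A,A\otimes E)$, together with a module over its base change in $G(B)$ lying over $(\bL_B,B\otimes E)$. Lemma \ref{lm:lieadditivity} turns this into (1) and (2).

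For the other space, write $K_{\bP_{[n+1,n]}}(f)=(K'\to K'')$. Passing to the first color preserves free algebras and sifted colimits. So it commutes with $\lambda$, and $K'=K_{\bP_{n+1}}(A)$. By Lemma \ref{lm:triples}, a lift is an $A$-linear map $K'\to A\otimes E$ with an extension of its base change to a map of arrows of $B$-modules
\[(B\otimes_AK'\to K'')\longrightarrow(B\otimes E\xrightarrow{\ \id\ }B\otimes E).\]
Apply Lemma \ref{lm:linearization} to $\bP_{n+1}$ with $C=A$, and to $\bP_{[n+1,n]}$ with $C=B$. The lift becomes a $\Lie_{n+1}$-structure on $(\bL_A,A\otimes E)$, with an extension of its base change to a $\Lie_{[n+1,n]}$-algebra whose second color is $(\bL_B,B\otimes E)$. Proposition \ref{prop:semidirect} turns this into (1) and (2).

By Lemmas \ref{lm:triples} and \ref{lm:KLie}, datum (1) is a map $\phi\colon F_w(\bL_A[1])\to A\otimes E[1]$, and datum (2) is a nullhomotopy of the induced map $F_w(\bL_{B/A})\to B\otimes E[1]$. This proves the first claim. In both cases the $\bP_n$-algebra of the second color corresponds under $Q_B$ to the fiber of $\fu\to B\otimes_A\fv$. When $\phi=0$, the nullhomotopy is a map $F_w(\bL_{B/A})\to B\otimes E$. Computing the fiber in the category of triples gives the restriction of this map to $F_w(\bL_B)$.
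\end{proof}

\section{Coisotropic structures and polyvectors}

In this section we prove the theorems of the introduction, for an arbitrary ambient category $\cM$.

\subsection{Statements}

\begin{defn}
For a morphism $f\colon A\to B$ in $\bCAlg(\cM)$, the space $\Cois(f,n)$ is the fiber over $f$ of
\[\balg_{\bP_{[n+1,n]}}(\cM)\longrightarrow\Arr(\bCAlg(\cM)).\]
For an $\cO$-algebra $A$ in $\bCAlg(\cM)$, the space $\Pois_{\cO}(A,n)$ is the fiber over $A$ of
\[\balg_{\cO}(\balg_{\bP_{n+1}}(\cM))\longrightarrow\balg_{\cO}(\bCAlg(\cM)).\]
We omit $\cO$ when it is the trivial operad.
\end{defn}

\begin{defn}\label{def:polyvectors}
We define $\Pol^q(A,n)$, $\Pol^q(B/A,n-1)$ and $\Pol^q(f,n)$ as in the introduction, with each symmetric power twisted by $\tw{q-1}$. In the notation of Section \ref{sect:operadlayer}, the complex of \emph{multiplicative $q$-vectors} on an $\cO$-algebra $A$ is
\[\Pol^q_{\cO}(A,n)=\Hom_{\cD}\bigl(\Sym^q(\bL_A^{\oplus}[n+1])\tw{q-1},A^{\oplus}\bigr).\]
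\end{defn}

For $q\geq 2$ this is independent of $J$, by Proposition \ref{prop:operadlayer}. For the trivial operad and $J$ a point, $A^{\oplus}$ is right Kan extended from the tuple of length one, and we recover $\Pol^q(A,n)$.

We regard a graded derived ring $R$ with $R_0=k$ as the commutative algebra in $\cM^{gr}$ with components $R_w\otimes\bu$. Then $f\otimes R$ and $A\otimes R$ live in the ambient category $\Mod_R(\cM^{gr})$.

\begin{thm}\label{thm:cois}
Let $f\colon A\to B$ be a morphism in $\bCAlg(\cM)$. The functor $R\mapsto\Cois(f\otimes R,n)$ is a graded partition Lie algebra with underlying graded complex $\Pol^{\geq 2}(f,n)[n+1]$, and
\[\Cois(f,n)\cong\Map_{\pLie}(k(2)[-1],\Pol^{\geq 2}(f,n)[n+1]).\]
The forgetful maps to $\Pois(A,n)$ and $\Pois(B,n-1)$ are induced by morphisms in $\pLie$ to $\Pol^{\geq 2}(A,n)[n+1]$ and $\Pol^{\geq 2}(B,n-1)[n]$.
\end{thm}

\begin{thm}\label{thm:operad}
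Let $\cO$ be a small $\infty$-operad and $A$ an $\cO$-algebra in $\bCAlg(\cM)$. The functor $R\mapsto\Pois_{\cO}(A\otimes R,n)$ is a graded partition Lie algebra with underlying graded complex $\Pol_{\cO}^{\geq 2}(A,n)[n+1]$, and
\[\Pois_{\cO}(A,n)\cong\Map_{\pLie}(k(2)[-1],\Pol_{\cO}^{\geq 2}(A,n)[n+1]).\]
\end{thm}

\subsection{Proof of Theorems \ref{thm:cois} and \ref{thm:operad}}

We treat both theorems at once, replacing $n$ by $n-1$ in the second. So let $X(R)$ be $\Cois(f\otimes R,n)$ or $\Pois_{\cO}(A\otimes R,n-1)$, and let $\cP$ be $\bP_{[n+1,n]}$ or $\bP_n$ accordingly.

\medskip\noindent\emph{Step 1: limits.}
The space $X(k)$ is contractible, since $\cP$-algebras concentrated in weight zero are $\cP^0$-algebras. Suppose $R=\lim R^i$ is either a pullback or the limit $k[\hbar]=\lim R^{(w)}$. For a graded $R$-module $M$, the map $M\to\lim(M\otimes_RR^i)$ is an equivalence. In the first case this follows from stability. In the second it holds because $M\to M\otimes_RR^{(w)}$ is an equivalence in weights at most $w$. Thus
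\[\Mod_R(\cM^{gr})\longrightarrow\lim\Mod_{R^i}(\cM^{gr})\]
is fully faithful, and (A1) and (A2) give $X(R)\cong\lim X(R^i)$. So $X$ defines an object of $\pLie$, and by Lemma \ref{lm:tower}
\[X(k[\hbar])\cong\Map_{\pLie}(k(2)[-1],X).\]

\medskip\noindent\emph{Step 2: the polynomial ring.}
A graded $k[\hbar]$-module is a sequence $M_0\to M_1\to\cdots$ in $\cM$. Setting $\hbar=1$, i.e.\ taking the colimit, is a morphism of ambient categories $\Mod_{k[\hbar]}(\cM^{gr})\to\cM$. Its right adjoint $M\mapsto M\otimes k[\hbar]$ is fully faithful. By (A2), $X(k[\hbar])$ is $\Cois(f,n)$ or $\Pois_{\cO}(A,n-1)$.

\medskip\noindent\emph{Step 3: square-zero rings.}
Let $R=k\oplus E(w)$ with $E$ perfect. By (A2) we may compute $X(R)$ in $\Mod_R(\cM^{\leq w})$. We claim that we may also forget $R$-linearity.

The initial $R$-linear $\cP$-algebra is $R$ in each color. In $\cM^{\leq w}$ it is the free $\cP$-algebra on $E(w)$ placed in the first color. Consider the forgetful functor
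\[\balg_{\cP}(\Mod_R(\cM^{\leq w}))\longrightarrow\balg_{\cP}(\cM^{\leq w})_{R/}.\]
The comparison map on free objects is $\cP(E'\oplus E(w))\to R\otimes\cP(E')$. It is an equivalence, since on both sides the terms involving $E$ form $E\otimes\cP^0(E'_0)$ in weight $w$. By Lemma \ref{lm:BB}, an $R$-linear structure on a $\cP$-algebra $Y$ is therefore just a map from $E\otimes\bu$ to the first color of $Y_w$. The same holds for $\cP^0$. Hence the square
\[\xymatrix{
\balg_{\cP}(\Mod_R(\cM^{\leq w}))\ar[r]\ar[d] & \balg_{\cP}(\cM^{\leq w})\ar[d]\\
\balg_{\cP^0}(\Mod_R(\cM^{\leq w}))\ar[r] & \balg_{\cP^0}(\cM^{\leq w})
}\]
is Cartesian. This proves the claim for $\Cois$.

For $\Pois_{\cO}$, restrict the square to algebras concentrated in weights $0$ and $w$. The horizontal functors are lax symmetric monoidal, with structure maps
\[Y^1\otimes\dots\otimes Y^r\longrightarrow Y^1\otimes_R\dots\otimes_RY^r,\qquad r\geq 0.\]
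These are equivalences in weight zero. By Lemma \ref{lm:triples}, a morphism of commutative algebras out of the target has the same space of Poisson lifts as its restriction to the source. So the square is also Cartesian on spaces of $r$-ary operations. It is thus a Cartesian square of $\infty$-operads, which proves the claim.

\medskip\noindent\emph{Step 4: the tangent complex.}
By Step 3, $X(k\oplus E(w))$ is the space of lifts computed in Proposition \ref{prop:relativelayer} or \ref{prop:operadlayer}, naturally in $E$. In the two cases we obtain
\begin{align*}
T_wX&\cong H_w(f)=\Pol^{w+1}(f,n)[n+2],\\
T_wX&\cong\Hom_{\cD}(F_w(\bL_A^{\oplus}),A^{\oplus})=\Pol_{\cO}^{w+1}(A,n-1)[n+1],
\end{align*}
as required. Finally, the maps from $\Cois(f\otimes R,n)$ to $\Pois(A\otimes R,n)$ and $\Pois(B\otimes R,n-1)$ are natural in $R$, so they are morphisms in $\pLie$. They are compatible with Steps 1 and 2. \qed

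\subsection{Examples}

\begin{remark}\label{rmk:charzero}
Let $k$ be a field of characteristic zero and let $\cM$ be as in \cite{MS1}. By Koszul duality, $\pLie$ is the $\infty$-category of graded dg Lie algebras $\g$ in weights at least $2$. The functor attached to $\g$ sends $R$ to the Maurer--Cartan space of $\bigoplus_{w\geq 1}\g^{w+1}\otimes R_w$. In \cite[Section 4.4]{MS1}, the $L_\infty$ structure on $\g=\Pol^{\geq 2}(f,n)[n+1]$ is identified with the one describing morphisms from a resolution $\widetilde{\bP}_{[n+1,n]}$ to $\mathrm{End}_{A,B}$ which extend the commutative structure. This resolution is graded, and its generators of weight $w$ correspond to $(w+1)$-vectors. So the Maurer--Cartan space above describes graded morphisms to $\mathrm{End}_{A,B}\otimes R$ extending the commutative structure, that is, $\Cois(f\otimes R,n)$. The Lie structure of Theorem \ref{thm:cois} is therefore that of \cite{MS1}.
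\end{remark}

\begin{example}
Let $f\colon A\to B=A/I$ be a surjection of ordinary commutative $k$-algebras, and let $n=0$. Then $\Pois(A,0)$ is the set of antisymmetric biderivations satisfying the Jacobi identity. The complex $\bL_{B/A}$ is $1$-connective, with $\pi_1=I/I^2$. So $\Hom_B(F_w(\bL_{B/A}),B)$ has homotopy in degrees at most $-w$, and for $w=1$ its $\pi_{-1}$ is the module of antisymmetric forms on $I/I^2$. By Lemma \ref{lm:tower}, $\Cois(f,0)$ is the set of brackets which induce the zero form, i.e.\ which satisfy $\{I,I\}\subset I$.
\end{example}

Next we show that partition Lie algebras cannot be replaced by algebras over the operad $\Lie$ in the $\infty$-category of graded complexes.

\begin{prop}\label{prop:counterexample}
Let $k=\mathbb{F}_p$, and let $\cM$ consist of complexes with an internal $\mathbb{Z}$-grading, with trivial twist. Let $f\colon k\to B=k[x]/x^{p+2}$, where $x$ has internal degree $1$, and let $n\leq-2p$ be even. For every algebra $\g$ over the operad $\Lie$, with bracket of weight $-1$ and underlying graded complex $\Pol^{\geq 2}(f,n)[n+1]$, the spaces $\Cois(f,n)$ and $\Map_{\Lie}(k(2)[-1],\g)$ are not equivalent.
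\end{prop}
\begin{proof}
Here the tangent complex is $T_w=\Hom_B(\Sym^{w+1}(\bL_B[n]),B)[n+1]$. The module $\bL_B$ is connective and lies in internal degrees at least $1$, with $k$ in degree $1$. Therefore $\pi_iT_w=0$ for $i>1-nw$, and
\[T_p\cong\mathrm{C}^\bullet(S_{p+1};k)[1-np],\qquad T_w=0\ \text{ for }w>p.\]
Put $j=2p-3$ and $i=1-np-j$. Then $i>1-nw$ for all $w<p$. By Theorem \ref{thm:cois} and Lemma \ref{lm:tower}, at every base point
\[\pi_i\Cois(f,n)\cong\pi_iT_p\cong\mathrm{H}^j(S_{p+1};k).\]

Now filter $\g$ by weight. The graded pieces are the trivial Lie algebras $T_w[-1]$. By (K2), the abelianization of $k(2)[-1]$ is $\Sym^w(k)[-1]$ in weight $w+1$. So $\Map_{\Lie}(k(2)[-1],\g)$ is the top of a finite tower with fibers $\Omega^\infty(T_w^{hS_w})$ over the zero map, where $S_w$ acts trivially. Its $\pi_i$ at the zero map is therefore $\mathrm{H}^j(S_{p+1}\times S_p;k)$. This finite group is strictly larger than $\mathrm{H}^j(S_{p+1};k)$, because $\mathrm{H}^{2p-3}(S_p;k)\neq 0$.
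\end{proof}

\subsection{Poisson additivity}

\begin{thm}\label{thm:additivity}
There is an equivalence, natural in $\cM$,
\[\add\colon\balg_{\bP_{[n+1,n]}}(\cM)\longrightarrow\blmod(\balg_{\bP_n}(\cM))\]
which preserves the underlying morphism of commutative algebras $A\to B$ and the $\bP_n$-algebra $B$. It restricts to an equivalence $\balg_{\bP_{n+1}}(\cM)\cong\balg(\balg_{\bP_n}(\cM))$ over $\bCAlg(\cM)$.
\end{thm}

In particular, $\Cois(f,n)\cong\Pois_{\LM}(f,n-1)$ over any ring. We construct the functor by obstruction theory, using the following vanishing statement.

\begin{lm}\label{lm:vanishing}
Let $f\colon A\to B$ underlie the universal algebra in $\cU_{\bP_{[n+1,n]}}$, and let $D_w$ be the fiber of the map $H_w(f)\to\Hom_B(F_w(\bL_B),B)$ of Proposition \ref{prop:relativelayer}. Then $\pi_iD_w=0$ for $i\geq-1$ and $w\geq 2$.
\end{lm}
\begin{proof}
By Proposition \ref{prop:relativelayer} there is a fiber sequence $D'_w\to D_w\to D''_w$ with
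\begin{align*}
D'_w&=\Hom_B\bigl(\cofib(F_w(\bL_B)\to F_w(\bL_{B/A})),B\bigr),\\
D''_w&=\Hom_A(F_w(\bL_A[1])[-1],A).
\end{align*}
We say that a module is \emph{built} from a class of modules if it is obtained from them by colimits and extensions. An upper bound on the degrees of the homotopy groups of $\Hom(-,N)$ passes from a class to the modules built from it.

The module $\bL_A$ consists of the indecomposables of $I=\fib(A\otimes A\to A)$, and $I$ is a retract of the free module $A\otimes A$. By (K1), $(\bL_A[1])^{\otimes_A r}$ is built from the free modules on $A^{\otimes m}[m]$ with $m\geq r$. Likewise, tensor powers of $\bL_B$ are built from the free modules on the objects $B^{\otimes l}$.

The cofiber of $\bL_B\to\bL_{B/A}$ is $B\otimes_A\bL_A[1]$. So the source in $D'_w$ is built from the modules $(\bL_A[1])^{\otimes_A r}\otimes_A\bL_B^{\otimes_B s}\tw{w}[nw-1]$ with $r\geq 1$, and hence from the free $B$-modules on
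\[A^{\otimes m}\otimes B^{\otimes l}\tw{w}[nw+m-1],\qquad m\geq 1.\]
By Corollary \ref{cor:homology}, the homotopy of $\Hom(A^{\otimes m}\otimes B^{\otimes l}\tw{w},B)$ is spanned by operations with $u\leq m-1$ brackets of $A$ and $w-u$ brackets of $B$. Such an operation lies in $\pi_{nw-w+u}$. Therefore $\pi_iD'_w=0$ for $i>-w$.

The source in $D''_w$ is built from the free modules on $A^{\otimes m}\tw{w}[nw+m-2]$ with $m\geq w+1$. The weight $w$ part of $\bP_{n+1}(m)$ lies in $\pi_{nw}$. Therefore $\pi_iD''_w=0$ for $i>1-w$.

It remains to show that $\pi_{-1}D''_2=0$. The terms with $m\geq 4$ do not contribute to this group, and it is the top homotopy group of a complex of homotopy $S_3$-invariants. So restriction along the third tensor power of the universal derivation $A\to\bL_A$ embeds it in $\Lie_{n+1}(3)$, the weight $2$ part of $\bP_{n+1}(3)$. Its image consists of operations which are derivations in each variable. Write such an operation as
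\[\alpha\{x,\{y,z\}\}+\beta\{y,\{x,z\}\},\qquad\alpha,\beta\in k.\]
The second term is a derivation in $y$. On a product $yy'$, the first fails the Leibniz rule by
\[\alpha\bigl(\pm\{x,y\}\{y',z\}\pm\{x,y'\}\{y,z\}\bigr),\]
which involves two distinct basis vectors of $\bP_{n+1}(4)$. Hence $\alpha=0$, and by symmetry $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:additivity}]
\emph{Construction of the functor.}
Let $f\colon A\to B$ be as in Lemma \ref{lm:vanishing}, and put
\[X(R)=\Pois_{\LM}(f\otimes R,n-1),\qquad X'(R)=\Pois(B\otimes R,n-1).\]
By Step 3 above and Proposition \ref{prop:relativelayer}, the fiber of $T_wX\to T_wX'$ is $D_w$. For $w\geq 2$ the space $\Omega^\infty(D_w[1])$ is contractible, so Lemma \ref{lm:tower} gives
\[X(R^{(w)})\cong X(R^{(w-1)})\times_{X'(R^{(w-1)})}X'(R^{(w)}).\]
Passing to the limit and using Theorem \ref{thm:operad}, we obtain
\[\Pois_{\LM}(f,n-1)\cong X(R^{(1)})\times_{X'(R^{(1)})}\Pois(B,n-1).\]
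Since $R^{(1)}=k\oplus k(1)$, Proposition \ref{prop:relativelayer} also identifies $X(R^{(1)})$ with $\Cois(f\otimes R^{(1)},n)$ over $X'(R^{(1)})$. The universal coisotropic structure on $f$ thus gives a point of the fiber product. We get an object of $\blmod(\balg_{\bP_n}(\cU_{\bP_{[n+1,n]}}))$ which lifts both $f$ and the $\bP_n$-algebra $B$. Transporting it along morphisms $\cU_{\bP_{[n+1,n]}}\to\cM$ defines $\add$. This functor preserves the initial object, so it acts on augmented algebras.

\medskip\noindent\emph{Effect on Lie algebras.}
Let $P$ be the left adjoint of the functor which sends an augmented $\bP_{[n+1,n]}$-algebra to its augmentation ideal, regarded as a $\Lie_{[n+1,n]}$-algebra. It preserves free objects, and $QP\cong\id$, as one sees on right adjoints. By Lemma \ref{lm:Q}, the functor $Q$ for $\bP_n$ acts on augmented $\LM$-algebras. Under Lemma \ref{lm:lieadditivity} and Proposition \ref{prop:semidirect}, the composite $Q\circ\add\circ P$ becomes a natural endofunctor $\Theta$ of $\Arr(\balg_{\Lie_n}(\cM))$. It changes neither the underlying morphism in $\cM$ nor the $\Lie_n$-structure on the fiber.

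Apply $\Theta$ to the universal morphism $\fu\to\fv$. The weight one operations $\fu^{\otimes 2}\to\fu$, $\fv^{\otimes 2}\to\fv$ and $\fu^{\otimes 2}\to\fv$ each form a free $k$-module of rank one. So, up to homotopy, $\Theta$ multiplies the two brackets by scalars. These scalars are equal, because $\fu\to\fv$ remains a Lie morphism. Specializing to $\fv=0$, where $\fu$ is the fiber, shows that they equal $1$.

Now take the free object $\Lie_n(W)\to\Lie_n(V[1])$ in $\cU$. We have just seen that $\Theta$ does not change its Lie algebras of homology. Hence its image under $\Theta$ is again free on $(V,W)$.

\medskip\noindent\emph{Free objects.}
Let $\Phi$ be the free object of $\blmod(\balg_{\bP_n}(\cU))$ on $(V,W)$. By Lemma \ref{lm:BB} and (A2), it suffices to show that the canonical map
\[\theta\colon\Phi\longrightarrow\add(\bP_{[n+1,n]}(V,W))\]
is an equivalence. Taking the arity zero part is a morphism of ambient categories, so by (A2) the arity zero part of $\Phi$ is the initial object $(\bu,\bu)$. Thus $\theta$ is a map of augmented objects whose augmentation ideals have positive arity, and it suffices to show that $Q\theta$ is an equivalence.

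Since $Q$ is symmetric monoidal, it remains left adjoint to $\bu\oplus-$ on $\LM$-algebras. Hence $Q\Phi$ is the free object of $\blmod(\balg_{\Lie_n}(\cU))$ on $(V,W)$. The map $Q\theta$ is then the canonical map from this free object to its image under $\Theta$, which we have shown to be an equivalence.

The last claim of the theorem follows by restricting $\add$ to the full subcategories where $B=0$.
\end{proof}

\begin{thebibliography}{CPTVV}

\bibitem[BCN]{BCN} L. Brantner, R. Campos and J. Nuiten, \emph{PD operads and explicit partition Lie algebras}, arXiv:2104.03870.

\bibitem[BM]{BM} L. Brantner and A. Mathew, \emph{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem[CPTVV]{CPTVV} D. Calaque, T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted Poisson structures and deformation quantization}, J. Topol. 10 (2017), arXiv:1506.03699.

\bibitem[Fa]{Fa} S. Farr, \emph{The center is the formal internal automorphism group}, arXiv:2610.31411.

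\bibitem[Fr1]{Fr1} B. Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. 346 (2004), 115--215.

\bibitem[Fr2]{Fr2} B. Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem[GR]{GR} D. Gaitsgory and N. Rozenblyum, \emph{A study in derived algebraic geometry, Volume II}, Amer. Math. Soc., 2017.

\bibitem[HMS]{HMS} R. Haugseng, V. Melani and P. Safronov, \emph{Shifted coisotropic correspondences}, arXiv:1904.11312.

\bibitem[He]{He} H. Heine, \emph{A duality between monads and monadic morphisms}, arXiv:1712.00555.

\bibitem[La]{La} A. Lazarev, \emph{Models for classifying spaces and derived deformation theory}, Proc. Lond. Math. Soc. 109 (2014).

\bibitem[Lu]{Lu} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Me]{Me} V. Melani, \emph{Poisson bivectors and Poisson brackets on affine derived stacks}, Adv. Math. 288 (2016).

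\bibitem[MS1]{MS1} V. Melani and P. Safronov, \emph{Derived coisotropic structures I: affine case}, Selecta Math. 24 (2018), arXiv:1608.01482.

\bibitem[MS2]{MS2} V. Melani and P. Safronov, \emph{Derived coisotropic structures II: stacks and quantization}, Selecta Math. 24 (2018), arXiv:1704.03201.

\bibitem[Pr]{Pr} J. P. Pridham, \emph{Shifted Poisson and symplectic structures on derived $N$-stacks}, J. Topol. 10 (2017), arXiv:1504.01940.

\bibitem[Ra]{Ra} A. Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\bibitem[Sa1]{Sa1} P. Safronov, \emph{Poisson reduction as a coisotropic intersection}, arXiv:1509.08081.

\bibitem[Sa2]{Sa2} P. Safronov, \emph{Braces and Poisson additivity}, Compos. Math. 154 (2018), arXiv:1611.09668.

\bibitem[Ve]{Ve} M. Verstraete, \emph{Pre-Lie algebras up to homotopy with divided powers and homotopy of operadic mapping spaces}, arXiv:2507.03632.

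\bibitem[Ze]{Ze} M. Zetto, \emph{Enriched $\infty$-operads as marked algebras}, arXiv:2607.06676.

\end{thebibliography}

\end{document}
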